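\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Reconstructing Necklaces from Subsequences of Length $n^{1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a sequence is the multiset of its subsequences of length $k$. Krasikov and Roditty proved that a sequence of length $n$ is determined by its $k$-deck for $k=O(\sqrt n)$. Their argument measures positions from one end of the sequence, so it does not apply to a necklace, where both the sequence and its subsequences are known only up to rotation. We prove that every necklace of length $n$, over any alphabet, is determined by its cyclic $k$-deck for $k=n^{1/2+o(1)}$. No condition on the prime factors of $n$ is needed. The same bound holds when subsequences are also identified with their reversals or reverse complements. The proof uses higher-order moments of the rotations to isolate single products of Fourier coefficients.
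\end{abstract}

\section{Introduction}\label{sec1}

Recovering a sequence from its subsequences is a basic question for deletion channels, and it also arises in the study of DNA. Many DNA molecules, such as plasmids and mitochondrial genomes, are circular. After deletions, what remains of such a molecule has no marked starting point \cite{NR21}.

For ordinary sequences, the $k$-deck problem goes back to Kalashnik \cite{Kal73}. Manvel \textit{et al.} \cite{MMSSS91} showed that $k$ about $n/2$ suffices. Scott \cite{Sco97} reduced this to $O(\sqrt{n\log n})$. Krasikov and Roditty \cite{KR97} obtained $O(\sqrt n)$ from a theorem of Borwein \textit{et al.} \cite{BEK99}, and Foster and Krasikov \cite{FK00} improved the constant. These square-root bounds rest on the fact that the deck determines the moments $\sum_j j^{\alpha}x_j$ for $\alpha<k$. In the other direction, Dud\'ik and Schulman \cite{DS03} showed that $k\geq \exp(\Omega(\sqrt{\log n}))$ is necessary.

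Much less is known for necklaces. Luchinin \textit{et al.} \cite{LPR24} proved that a binary necklace is determined by the \emph{set} of its cyclic subsequences of length at most $3n/4+4$, and that this is sharp up to an additive constant. To our knowledge, no sublinear bound has been published for the multiset. The moments above do not help directly, since their averages over all rotations depend only on the number of occurrences of each letter.

One may try to use correlations instead. Gr\"unbaum and Moore \cite{GM95} showed that the correlations of order at most six determine an integer sequence up to rotation (see also \cite{JK03}). However, a correlation records the exact distances between positions, whereas a deck supplies only moments of these distances. Already for two variables, the moment method gives the larger bound $O(n^{2/3})$ \cite{KLS09}.

The closest earlier work is that of Narayanan and Ren \cite{NR21} on reconstructing a necklace from random traces. They show that the Fourier coefficients can be determined up to one root of unity per frequency. They also prove that this information determines every binary necklace if and only if $n$ has at most two prime factors, counted with multiplicity. For general $n$, the missing step is to show that the different roots of unity come from a single rotation.

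\subsection{Our Contributions}

We prove that every necklace of length $n$ is determined by its cyclic $k$-deck for $k=n^{1/2+o(1)}$ (Theorem \ref{main}). Thus the Krasikov--Roditty exponent holds for necklaces of all lengths and over all alphabets. We deduce the same exponent for mixtures of a bounded number of necklaces (Corollary \ref{indep}) and for unoriented or double-stranded necklaces (Corollary \ref{bracelet}).

The main tool is Lemma \ref{isolate}. It isolates one product of Fourier coefficients, provided that each factor either has a small frequency or has few competing frequencies. We group the frequencies by their greatest common divisor with $n$ and call a class dense or sparse according to its spacing. We first find one rotation for each dense class, following the root-of-unity idea of \cite{NR21}. We then show that these rotations agree, and finally bring in the sparse classes. The last two steps are what handle arbitrary $n$.

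\subsection{Organization}

Section \ref{sec2} sets up the notation and the basic lemmas, and Section \ref{sec3} states the results. The three steps of the proof of Theorem \ref{main} occupy Sections \ref{sec4}--\ref{sec6}. Section \ref{sec7} lists what remains open. A counting lemma is proved in the Appendix.

\section{Preliminaries}\label{sec2}

Let $A$ be an alphabet. We index $\bx=x_0\cdots x_{n-1}\in A^n$ by $\Z_n$. The \emph{necklace} $[\bx]$ is the set of rotations of $\bx$. For $I=\{i_1<\cdots<i_k\}\subseteq\{0,\ldots,n-1\}$, write $\bx_I=x_{i_1}\cdots x_{i_k}$.

\begin{definition}
The \emph{cyclic $k$-deck} $D_k(\bx)$ is the multiset of the $\binom nk$ necklaces $[\bx_I]$ with $|I|=k$.
\end{definition}

The deck depends only on $[\bx]$. For instance, $D_3(0011)$ and $D_3(0101)$ both consist of two copies of $[001]$ and two copies of $[011]$. We regard a deck as a vector of multiplicities. For $j\leq k$, each $j$-set of positions lies in $\binom{n-j}{k-j}$ of the $k$-sets, so $D_j(\bx)$ is a linear function of $D_k(\bx)$.

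Let $\tau$ be the number of divisors of $n$, and put
\[
\lambda=\log_2 n,\qquad L=\tau^4\lambda^2\sqrt n,\qquad J=\lceil\lambda^3L\rceil,\qquad K(n)=\lceil \tau^4\lambda^8\sqrt n\,\rceil .
\]
Since $\tau=n^{o(1)}$, the last three quantities are $n^{1/2+o(1)}$. Throughout, $n$ exceeds a sufficiently large absolute constant. In particular, $L<K(n)\leq n$.

In this section and in Sections \ref{sec4}--\ref{sec6}, we fix $\bx,\by\in A^n$ such that
\[
D_k(\bx)=D_k(\by),\qquad K(n)\leq k\leq n.
\]
The two sequences have the same $1$-deck, so we may rename their letters as integers in $[1,n]$.

Let $\omega=\exp(2\pi\mathrm{i}/n)$ and $\hx(a)=\sum_t x_t\omega^{at}$ for $a\in\Z_n$. Then $|\hx(a)|,|\hy(a)|\leq n^2$ and $\hx(0)=\hy(0)$. The sequence $\by$ is a rotation of $\bx$ if and only if some integer $\theta$ satisfies $\hy(a)=\omega^{a\theta}\hx(a)$ for all $a$. We often use that $|\omega^a-1|\geq 4/n$ for $a\not\equiv0\pmod n$. For a tuple of frequencies, define
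\[
E(a_1,\ldots,a_m)=\prod_{i=1}^m\hy(a_i)-\prod_{i=1}^m\hx(a_i).
\]
Integers used as frequencies are read modulo $n$, and $E$ of the empty tuple is $0$.

\begin{definition}
For $g\mid n$, the \emph{class} $C_g$ is $\{a\in\Z_n:\gcd(a,n)=g\}$. It is \emph{dense} if $g\leq\sqrt n$ and \emph{sparse} if $\sqrt n<g<n$. The union of the sparse classes is denoted by $H$.
\end{definition}

We have $|C_g|\leq n/g$, and hence $|H|\leq\tau\sqrt n$. The numbers $\omega^a$ with $a\in C_g$ are the primitive $(n/g)$-th roots of unity, which form a full set of conjugates. Therefore every $T\in\Z[z]$ satisfies
\begin{equation}\label{norm}
T(\omega^a)=0\text{ for all }a\in C_g,\qquad\text{or}\qquad\prod_{a\in C_g}|T(\omega^a)|\geq1 .
\end{equation}
In particular, $\hx$ vanishes either everywhere or nowhere on $C_g$. In the second case we call $C_g$ \emph{active}. Let $\mathcal G$ be the set of $g$ for which $C_g$ is dense and active.

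\begin{definition}
For $g\in\mathcal G$, an integer $a$ is \emph{$g$-good} if $\gcd(a,n)=g$ and $|\hx(a)|\geq e^{-L}$. It is \emph{good} if it is $g$-good for some $g\in\mathcal G$.
\end{definition}

\begin{lemma}\label{split}
Let $C_g$ be a dense class.
\begin{enumerate}
\item At least $L/(4\tau^2g)$ integers in $[1,L]$ belong to $C_g$.
\item If $g\in\mathcal G$, then every integer multiple of $g$ equals $a+u$, where $a$ is $g$-good and $u$ is a sum of one or two $g$-good integers in $[1,L]$.
\end{enumerate}
\end{lemma}

Lemma \ref{split} is proved in the Appendix. We next describe the information that we take from the deck. For a complex polynomial $P$, put
\[
\widetilde P(a)=\frac1n\sum_{j=0}^{n-1}P(j)\omega^{-aj}.
\]

\begin{lemma}\label{moment}
If $1+\sum_{i=1}^m(1+\deg P_i)\leq k$, then
\[
\sum_{\substack{a_1,\ldots,a_m\in\Z_n\\ a_1+\cdots+a_m=0}}E(a_1,\ldots,a_m)\prod_{i=1}^m\widetilde P_i(a_i)=0 .
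\]
\end{lemma}

\begin{IEEEproof}
Consider
\[
M(\bx)=\sum_{t\in\Z_n}\prod_{i=1}^m\Big(\sum_{j=0}^{n-1}P_i(j)x_{t+j}\Big).
\]
By Fourier inversion, the $i$-th factor equals $\sum_a\hx(a)\widetilde P_i(a)\omega^{-at}$. Hence the sum in the statement is $(M(\by)-M(\bx))/n$, and it suffices to show that $D_k(\bx)$ determines $M(\bx)$.

By multilinearity, assume $P_i(j)=j^{\alpha_i}$. The $i$-th factor is then the sum of $x_s$ over all choices of a position $s$ and an ordered list of $\alpha_i$ positions in the arc $\{t,t+1,\ldots,s-1\}$. Repetitions are allowed, and the arc is empty when $s=t$. Thus $M(\bx)$ is a sum over tuples of at most $k$ positions. The weight of a tuple depends only on the letters at these positions, their coincidences, and their cyclic order. The total weight of the tuples with a given underlying set $I$ is therefore a function of $[\bx_I]$. So $M(\bx)$ is determined by $D_1(\bx),\ldots,D_k(\bx)$.
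\end{IEEEproof}

A polynomial of low degree can remove a prescribed set of frequencies exactly.

\begin{lemma}\label{notch}
Let $Z\subseteq\Z_n$ and $b\notin Z\cup\{0\}$. There is a polynomial $P$ of degree at most $|Z|+1$ such that $\widetilde P(b)=1$, $\widetilde P$ vanishes on $Z\cup\{0\}$, and $|\widetilde P(a)|\leq n^{2|Z|+1}$ for all $a$.
\end{lemma}

\begin{IEEEproof}
For $a\neq0$, let $\psi(a)=1/(\omega^a-1)$. Suppose $\widetilde Q(0)=0$. Then $R(j)=\sum_{0\leq l<j}Q(l)$ is a polynomial of degree $\deg Q+1$ with $R(n)=R(0)$. Its cyclic difference is $Q$, so $\widetilde R(a)=\psi(a)\widetilde Q(a)$ for $a\neq0$. Subtracting a constant from $R$ also makes $\widetilde R(0)=0$.

Start with $Q(j)=(n-1)/2-j$, for which $\widetilde Q(0)=0$ and $\widetilde Q(a)=\omega^a\psi(a)$ for $a\neq0$. Iterating the operation above and taking linear combinations, we obtain $P$ of degree at most $|Z|+1$ with $\widetilde P(0)=0$ and
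\[
\widetilde P(a)=\frac{\omega^a\psi(a)}{\omega^b\psi(b)}\prod_{z\in Z\setminus\{0\}}\frac{\psi(a)-\psi(z)}{\psi(b)-\psi(z)}\qquad(a\neq0).
\]
The bound follows from $1/2\leq|\psi|\leq n/4$ and $|\psi(b)-\psi(z)|=|\omega^z-\omega^b|\,|\psi(b)\psi(z)|\geq1/n$.
\end{IEEEproof}

\begin{lemma}\label{isolate}
Let $m,r\geq0$ with $1\leq m+r\leq3\lambda^2$. Let $\bb\in(\Z_n\setminus\{0\})^m$ and $\bc\in\Z^r$ satisfy $|c_l|\leq\lambda^2L$ and $\sum_ib_i+\sum_lc_l\equiv0\pmod n$. For each $i$, let $Z_i\subseteq\Z_n\setminus\{b_i\}$ have at most $2\tau^2\sqrt n$ elements.

Call $\ba\in\Z_n^m$ a \emph{competitor} if $\ba\neq\bb$, $\sum_ia_i=\sum_ib_i$, and $a_i\notin Z_i\cup\{0\}$ for all $i$. If $E(\ba,\bc)=0$ for every competitor $\ba$, then
\[
|E(\bb,\bc)|\leq e^{-J/2}.
\]
In particular, the bound always holds when $m=0$.
\end{lemma}

\begin{IEEEproof}
Let $P_i$ be given by Lemma \ref{notch} for $Z_i$ and $b_i$. Then $\deg P_i\leq J$ and $|\widetilde P_i|\leq e^L$. Let $Q_l$ be the Taylor polynomial of order $J$ at $0$ of $j\mapsto\exp(2\pi\mathrm{i}c_lj/n)$. On $[0,n]$, its error is at most
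\[
\frac{(2\pi|c_l|)^{J+1}}{(J+1)!}\leq\Big(\frac{2\pi e}{\lambda}\Big)^{J+1}\leq e^{-J}.
\]
Hence $\widetilde Q_l(a)$ is within $e^{-J}$ of the indicator of $a\equiv c_l\pmod n$.

Since $1+3\lambda^2(J+1)\leq K(n)$, Lemma \ref{moment} applies to $P_1,\ldots,P_m,Q_1,\ldots,Q_r$. In the resulting identity, replace each $\widetilde Q_l$ by its indicator. The product of the $\widetilde Q_l$ changes by at most $2^re^{-J}$. There are at most $n^{m+r}$ terms, and $|E|\leq2n^{2(m+r)}$. So the sum changes by at most
\[
2\,(2n^3e^L)^{3\lambda^2}e^{-J}\leq e^{-J/2}.
\]
By the choice of the $P_i$ and the hypothesis on competitors, the new sum is exactly $E(\bb,\bc)$.
\end{IEEEproof}

\section{Main Results}\label{sec3}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ and $K(n)\leq k\leq n$, and let $A$ be any alphabet. If $\bx,\by\in A^n$ satisfy $D_k(\bx)=D_k(\by)$, then $\by$ is a rotation of $\bx$.
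\end{theorem}

Here $K(n)=n^{1/2+o(1)}$ for all $n$. Moreover, $K(n)=O(\sqrt n\log^{12}n)$ whenever $\tau\leq\log_2n$, which includes the primes and almost all integers. We postpone the proof to Sections \ref{sec4}--\ref{sec6} and first derive two consequences.

\begin{corollary}\label{indep}
If $n\geq n_0$, $s\geq1$ and $sK(n)\leq k\leq n$, then the cyclic $k$-decks of any $s+1$ or fewer distinct necklaces of length $n$ are linearly independent.
\end{corollary}

\begin{IEEEproof}
Call a function \emph{$j$-local} if it has the form $[\bx]\mapsto\sum_{|I|\leq j}f([\bx_I])$. For $j\leq k$, such a function is linear in $D_k(\bx)$. Grouping pairs of sets by their union shows that the product of an $i$-local and a $j$-local function is $(i+j)$-local.

Fix one of the given necklaces. For each of the others, Theorem \ref{main} supplies a $K(n)$-local function, namely a subsequence count minus a constant, that vanishes there and not at the fixed necklace. The product of these functions is $k$-local. Among the given necklaces, it is nonzero only at the fixed one.
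\end{IEEEproof}

Fix an involution of $A$, possibly the identity. Let $\bx^*$ be obtained by reversing $\bx$ and applying the involution to every letter. For DNA, $\bx^*$ is the reverse complement. The \emph{unoriented} cyclic deck records each subsequence only up to rotation and $*$.

\begin{corollary}\label{bracelet}
If $n\geq n_0$ and $3K(n)\leq k\leq n$, then the unoriented cyclic $k$-deck determines $\bx$ up to rotation and $*$.
\end{corollary}

\begin{IEEEproof}
Equal unoriented decks give $D_k(\bx)+D_k(\bx^*)=D_k(\by)+D_k(\by^*)$. By Corollary \ref{indep}, $[\by]$ equals $[\bx]$ or $[\bx^*]$.
\end{IEEEproof}

\begin{remark}\label{rem}
Suppose two distinct binary sequences of length $n-1$ have the same ordinary $k$-deck. Prefixing both with a third letter gives distinct necklaces with the same cyclic $k$-deck. Hence the lower bound of \cite{DS03} applies to necklaces, and any exponent proved for necklaces also holds for ordinary sequences.
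\end{remark}

\section{$\by$ is a Rotation of $\bx$ on Each Dense Class}\label{sec4}

This step uses the invariants $\hx(a)^t\hx(-ta)$ of Narayanan and Ren \cite{NR21}. We pass from small frequencies to a whole class by \eqref{norm}, which plays the role of the Borwein--Erd\'elyi subarc estimate \cite{BE97} in their work.

\begin{lemma}\label{oneclass}
For each dense class $C_g$, there is an integer $\theta_g$ such that $\hy(a)=\omega^{a\theta_g}\hx(a)$ for all $a\in C_g$.
\end{lemma}

\begin{IEEEproof}
Let $d=n/g$, and let $q$ be the least prime not dividing $d$. Since $d$ has at most $\lambda$ prime factors, we have $q<\lambda^2$. For $t\in\{1,q\}$, put
\[
T_t(a)=\hy(a)^t\,\hy(-ta)-\hx(a)^t\,\hx(-ta).
\]
This is the value of an integer polynomial at $\omega^a$, and $|T_t(a)|\leq2n^{2t+2}\leq e^{2\lambda^3}$. For an integer $a\in[1,L]$, Lemma \ref{isolate} with $m=0$ and $\bc=(a,\ldots,a,-ta)$ gives $|T_t(a)|\leq e^{-J/2}$. By the first part of Lemma \ref{split},
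\[
\prod_{a\in C_g}|T_t(a)|\leq\exp\Big(\frac{2\lambda^3n}{g}-\frac{JL}{8\tau^2g}\Big)<1 .
\]
By \eqref{norm}, both $T_1$ and $T_q$ vanish on $C_g$.

The vanishing of $T_1$ means that $|\hy|=|\hx|$ on $C_g$. If the class is not active, take $\theta_g=0$. Otherwise let $\varphi=\hy/\hx$ on $C_g$, so that $\varphi(-a)=1/\varphi(a)$. Multiplication by $q$ permutes $C_g$, and the vanishing of $T_q$ gives $\varphi(qa)=\varphi(a)^q$. Choosing $j\geq1$ with $q^j\equiv1\pmod d$, we obtain $\varphi(g)^{q^j-1}=1$.

Thus $\varphi(g)$ is a root of unity in $\mathbb Q(\omega^g)$, so $\varphi(g)=\pm\omega^{g\theta}$ for some integer $\theta$. If $d$ is even, then $-1$ is a power of $\omega^g$, and we choose $\theta$ to make the sign positive. Conjugating gives $\varphi(a)=\pm\omega^{a\theta}$ on $C_g$, with the same sign for all $a$. If $d$ is odd, then $q=2$, and $\varphi(2g)=\varphi(g)^2$ forces this sign to be positive.
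\end{IEEEproof}

\section{$\by$ is a Rotation of $\bx$ on All Dense Classes}\label{sec5}

We now show that the integers $\theta_g$ can be replaced by a common value.

\subsection{Relations Among Small Frequencies}

\begin{lemma}\label{smallrel}
Let $r\leq4$ and $g_1,\ldots,g_r\in\mathcal G$. If integers $c_i\in g_i\Z$ satisfy $|c_i|\leq5L$ and $\sum_ic_i=0$, then $\sum_ic_i\theta_{g_i}\equiv0\pmod n$.
\end{lemma}

\begin{IEEEproof}
By Lemma \ref{split}, each $c_i$ is a sum of at most three $g_i$-good integers of absolute value at most $7L$. Let $\bc'$ list all these summands, and put $\Theta=\sum_ic_i\theta_{g_i}$. Lemma \ref{oneclass} and Lemma \ref{isolate} with $m=0$ give
\[
e^{-12L}|\omega^\Theta-1|\leq|E(\bc')|\leq e^{-J/2}.
\]
Hence $|\omega^\Theta-1|<4/n$, and so $\Theta\equiv0\pmod n$.
\end{IEEEproof}

\subsection{Relations Between Two Classes}

The least common multiple of two members of $\mathcal G$ may be much larger than $L$. Lemma \ref{smallrel} then does not compare their rotations. In that case, however, there are few frequencies to remove, so Lemma \ref{isolate} can be used with $m=2$.

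\begin{lemma}\label{pair}
If $g,g'\in\mathcal G$ and $\ell=\lcm(g,g')$, then $\ell\theta_g\equiv\ell\theta_{g'}\pmod n$.
\end{lemma}

\begin{IEEEproof}
Apply Lemma \ref{split} with $g$ to write $\ell=b_1+u$, and with $g'$ to write $-\ell=b_2+u'$. Let $\bc$ list the at most four good summands of $u$ and $u'$. For $a_1\in\Z_n$, put
\[
a_2=-a_1-u-u',\qquad h_1=\gcd(a_1,n),\qquad h_2=\gcd(a_2,n),\qquad\ell'=\lcm(h_1,h_2).
\]
Let $Z$ be the set of $a_1$ with $\ell'>\sqrt n$. For fixed $(h_1,h_2)$, the value of $a_1$ is prescribed modulo $h_1$ and modulo $h_2$, so there are at most $n/\ell'$ choices. Therefore $|Z|\leq\tau^2\sqrt n$.

We apply Lemma \ref{isolate} with $Z_1=Z\setminus\{b_1\}$ and $Z_2=\varnothing$. A competitor $(a_1,a_2)$ has $a_1\neq b_1$, so $a_1\notin Z$ and $\ell'\leq\sqrt n$. In particular, $C_{h_1}$ and $C_{h_2}$ are dense. If one of them is not active, then $E(\ba,\bc)=0$ by Lemma \ref{oneclass}. Otherwise, the same lemma shows that $E(\ba,\bc)$ has the factor $\omega^\Theta-1$, where
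\[
\Theta=a_1\theta_{h_1}+a_2\theta_{h_2}+u\theta_g+u'\theta_{g'}.
\]
Let $a_1'\in[0,\ell')$ be the residue of $a_1$ modulo $\ell'$, and let $a_2'$ be the integer $-a_1'-u-u'$. Then $a_i'\equiv a_i\pmod{\ell'}$, so $a_i'\in h_i\Z$, and also $|a_i'|\leq5L$. Lemma \ref{smallrel} applied to $(\ell',-\ell')$ gives $\ell'\theta_{h_1}\equiv\ell'\theta_{h_2}\pmod n$. Hence replacing $(a_1,a_2)$ by $(a_1',a_2')$ does not change $\Theta$ modulo $n$. Lemma \ref{smallrel} applied to $(a_1',a_2',u,u')$ now gives $\Theta\equiv0\pmod n$.

Thus $E(\ba,\bc)=0$ for every competitor. The tuple $(\bb,\bc)$ has at most six entries, all good, so
\[
e^{-6L}\,|\omega^{\ell\theta_g-\ell\theta_{g'}}-1|\leq|E(\bb,\bc)|\leq e^{-J/2}.
\]
As before, the root of unity must equal $1$.
\end{IEEEproof}

Since $n/\ell=\gcd(n/g,n/g')$, Lemma \ref{pair} says that the congruences $\theta\equiv\theta_g\pmod{n/g}$, for $g\in\mathcal G$, are pairwise compatible. By the Chinese remainder theorem, they have a common solution $\theta$. Replace $\by$ by its rotation $(y_{t+\theta})_t$, which has the same deck. From now on,
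\begin{equation}\label{aligned}
\hy(a)=\hx(a)\qquad\text{for all }a\notin H.
\end{equation}

\section{$\by$ is a Rotation of $\bx$ on All Classes}\label{sec6}

Let $S=\bigcup_{g\in\mathcal G}C_g$, and let $W$ be the subgroup of $\Z_n$ generated by $S$. A strictly increasing chain of subgroups of $\Z_n$ has at most $\lambda$ steps. Hence any generating set of a subgroup contains a generating subset of size at most $\lambda$.

\subsection{Representations with Few Competitors}

\begin{lemma}\label{repr}
Every $w\in W$ can be written in $\Z_n$ as
\[
w=b_1+\cdots+b_s+c_1+\cdots+c_r,\qquad s,r\geq0,\quad s+r\leq2\lambda^2,
\]
where all terms are good, $|c_l|\leq3L$, and each set
\[
Y_i=\{a_i:\ \ba\in S^s,\ a_1+\cdots+a_s=b_1+\cdots+b_s\}\subseteq\Z_n
\]
has at most $\tau^2\sqrt n$ elements.
\end{lemma}

\begin{IEEEproof}
Write $w$ as a sum of $s_0\leq\lambda$ multiples of members of $\mathcal G$, and apply Lemma \ref{split} to each. This gives a representation with $s=s_0$ and $r\leq2s_0$, which may fail only the bounds on $|Y_i|$.

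Suppose a representation fails one of these bounds, say for $Y_1$. Sort the tuples $\ba$ in the definition of $Y_1$ by $h=\gcd(a_1,n)$ and $h'=\gcd(a_2,\ldots,a_s,n)$. For fixed $(h,h')$, the value of $a_1$ is prescribed modulo $h$ and modulo $h'$, so there are at most $n/\lcm(h,h')$ choices. Since $|Y_1|>\tau^2\sqrt n$, some tuple $\ba$ has $\ell=\lcm(h,h')<\sqrt n$.

For this tuple, write $a_1=a_1'+v$ with $a_1'\in[0,\ell)$ and $\ell\mid v$. Then $h\mid a_1'$ and $h'\mid v$. Hence $v=v_2+\cdots+v_s$ in $\Z_n$, where $v_i$ is a multiple of $\gcd(a_i,n)\in\mathcal G$. Therefore
\[
b_1+\cdots+b_s=a_1'+\sum_{i=2}^s(a_i+v_i).
\]
Apply Lemma \ref{split} to each term on the right. The term $a_1'$ becomes a sum of at most three good integers of absolute value at most $3L$. Each other term becomes one new $b_i$ plus at most two good integers in $[1,L]$. We obtain a representation in which $s$ has decreased by $1$ and $r$ has increased by at most $2s+1$.

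Repeat until all the bounds hold, as they do vacuously when $s=0$. At the end,
\[
s+r\leq3s_0+\sum_{j=1}^{s_0}(2j+1)=s_0^2+5s_0\leq2\lambda^2 .
\]
\end{IEEEproof}

\subsection{Relations Among Sparse Frequencies}

\begin{lemma}\label{sparse}
If $m\leq9\lambda$ and $\bh\in H^m$ satisfies $h_1+\cdots+h_m\in W$, then $E(\bh)=0$.
\end{lemma}

\begin{IEEEproof}
We use induction on $m$, the case $m=0$ being trivial. Let $\bb,\bc$ be given by Lemma \ref{repr} for $w=-\sum_ih_i$. We apply Lemma \ref{isolate} to the tuple $(\bh,\bb)$ and the small frequencies $\bc$. To the entry $h_i$ we assign the set $H\setminus\{h_i\}$, and to the entry $b_i$ the set $H\cup(Y_i\setminus\{b_i\})$. Each set has at most $2\tau^2\sqrt n$ elements, and $m+s+r\leq3\lambda^2$.

Let $(\bh',\ba)$ be a competitor. Every $a_i$ lies in a dense class, and every $h_i'$ either equals $h_i$ or lies in a dense class. If one of these dense classes is not active, then $E(\bh',\ba,\bc)=0$ by \eqref{aligned}. So assume that all entries outside $H$ belong to $S$.

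If $\bh'=\bh$, then $\sum_ia_i=\sum_ib_i$. This gives $a_i\in Y_i$ and hence $a_i=b_i$ for all $i$, which is impossible for a competitor. Thus the entries lying in $H$ form a tuple $\bh''$ of length less than $m$. Their sum is in $W$, because all other entries of $(\bh',\ba,\bc)$ are in $W$ and the total is $0$. By \eqref{aligned}, $E(\bh',\ba,\bc)$ has the factor $E(\bh'')$, which is $0$ by induction.

Lemma \ref{isolate} therefore applies. Since the entries of $\bb$ and $\bc$ are good, \eqref{aligned} gives
\[
e^{-2\lambda^2L}|E(\bh)|\leq|E(\bh,\bb,\bc)|\leq e^{-J/2},
\]
so $|E(\bh)|<1$. For every unit $u$ of $\Z_n$, the tuple $u\bh$ satisfies the same hypothesis, and hence $|E(u\bh)|<1$. The numbers $E(u\bh)$ are all the conjugates of the algebraic integer $E(\bh)$. Its norm is thus an integer of absolute value less than $1$, so $E(\bh)=0$.
\end{IEEEproof}

\subsection{Completing the Proof of Theorem \ref{main}}

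It remains to turn these relations into a character, as in the study of higher-order correlations \cite{GM95,JK03}.

Lemma \ref{sparse} applied to $(h,-h)$ shows that $|\hy|=|\hx|$ on $H$. Let $H'$ be the union of the active sparse classes, and put $\varphi=\hy/\hx$ on $H'$. Then $H'=-H'$ and $\varphi(-h)=1/\varphi(h)$. By Lemma \ref{sparse},
\begin{equation}\label{rel}
\varphi(h_1)\cdots\varphi(h_m)=1\qquad\text{if }m\leq9\lambda,\ h_i\in H',\ h_1+\cdots+h_m\in W.
\end{equation}

Every multiple $gf$ of a divisor $g$ is a sum in $\Z_n$ of two or three elements of $C_g$. Indeed, let $d=n/g$. If $d$ is odd or $f$ is even, the Chinese remainder theorem gives $j$ with both $j$ and $f-j$ coprime to $d$. Otherwise, first subtract $1$ from $f$. Consequently, every element of the subgroup $V$ generated by $H'$ is a sum of at most $3\lambda$ elements of $H'$.

Define $\chi$ on $W+V$ by
\[
\chi(w+h_1+\cdots+h_m)=\varphi(h_1)\cdots\varphi(h_m)\qquad(w\in W,\ h_i\in H',\ 0\leq m\leq3\lambda).
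\]
By \eqref{rel} with at most $6\lambda$ terms, $\chi$ is well defined. By \eqref{rel} with at most $9\lambda$ terms, $\chi(a+a')=\chi(a)\chi(a')$. So $\chi$ is a character of a subgroup of $\Z_n$, and $\chi(a)=\omega^{a\theta}$ for some integer $\theta$.

On $H'$ we have $\chi=\varphi$. On $S\cup\{0\}\subseteq W$ we have $\chi=1$ and $\hy=\hx$. At every other frequency, both $\hx$ and $\hy$ vanish. Hence $\hy(a)=\omega^{a\theta}\hx(a)$ for all $a\in\Z_n$, and $\by$ is a rotation of $\bx$. This proves Theorem \ref{main}.

\section{Conclusion}\label{sec7}

The square-root bound for the $k$-deck problem survives the loss of a starting point, and also the loss of orientation, up to a factor $n^{o(1)}$. The proof uses only products of $O(\log^2n)$ moments, summed over all rotations. We do not claim that the exponent $1/2$ is optimal, and the lower bound in Remark \ref{rem} is far smaller. The proof also establishes uniqueness only. Finding an efficient procedure that recovers the necklace from these sums remains open.

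\appendix[Proof of Lemma \ref{split}]

Let $d=n/g$ and $N=\lfloor L/g\rfloor$. Since $g\leq\sqrt n$, we have $L/g\geq\tau^4\lambda^2$. Let $f$ be an integer, required to be even if $d$ is even. We count the integers $j\in[1,N]$ for which both $j$ and $f-j$ are coprime to $d$.

Each prime $p\mid d$ excludes $\kappa_p\in\{1,2\}$ residues of $j$ modulo $p$, with $\kappa_2=1$. Hence $1-\kappa_p/p\geq1/3$ and $1+\kappa_p\leq3$. If $d$ has $\nu$ distinct prime factors, then $3^\nu\leq\tau^2$. By inclusion--exclusion, the number of such $j$ is at least
\[
N\prod_{p\mid d}\Big(1-\frac{\kappa_p}{p}\Big)-\prod_{p\mid d}(1+\kappa_p)\geq\frac{N}{\tau^2}-\tau^2\geq\frac{L}{4\tau^2g}.
\]
For these $j$, both $gj$ and $g(f-j)$ lie in $C_g$. Taking $f=0$ proves the first part.

Now let $g\in\mathcal G$, and let $B$ be the number of $a\in C_g$ with $|\hx(a)|<e^{-L}$. By \eqref{norm},
\[
1\leq\prod_{a\in C_g}|\hx(a)|\leq e^{-BL}n^{2n/g},\qquad\text{so}\qquad B\leq\frac{2n\ln n}{gL}<\frac{L}{8\tau^2g}.
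\]
Since $L<n$, the maps $j\mapsto gj$ and $j\mapsto g(f-j)$ are injective modulo $n$ on $[1,N]$. At most $2B$ of the counted values of $j$ therefore make one of these two integers fail to be good. For some $j$, both are $g$-good, and $gf=g(f-j)+gj$ is the required decomposition.

Finally, suppose $d$ is even and $f$ is odd. The case $f=0$ supplies a $g$-good integer $gj_0\in[1,L]$, and $j_0$ is odd. Decomposing $g(f-j_0)$ as above and adding $gj_0$ completes the proof.

\end{document}
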